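\documentclass{amsart}
\usepackage{amssymb,amsmath,mathrsfs}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\renewcommand{\P}{\mathbb P}
\newcommand{\D}{\mathscr D}
\newcommand{\Sch}{\mathscr S}
\newcommand{\M}{\mathcal M}
\newcommand{\g}{\gamma}
\renewcommand{\a}{\alpha}
\newcommand{\one}{\mathbf 1}
\newcommand{\embed}{\hookrightarrow}
\newcommand{\lb}{\langle}
\newcommand{\rb}{\rangle}

\begin{document}

\title[Bessel potential spaces and $\g$-radonifying operators]
{Embedding vector-valued Bessel potential spaces into spaces of
$\g$-radonifying operators}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
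For $1<p<2$ we determine the Banach spaces $E$ for which
$H^{(\frac1p-\frac12)d,p}(\R^d;E)$ embeds into $\g(L^2(\R^d),E)$. They are the
spaces in which Rademacher sums are dominated by the corresponding sums of
$L^p$-normalized Haar functions. The opposite inequality characterizes the
reverse embedding for exponents $q>2$. The condition does not depend on $d$ and
holds for noncommutative $L^p$-spaces. For Banach lattices with finite cotype it
lies strictly between type $p$ and $p$-convexity.
\end{abstract}

\maketitle

\section{Introduction}

A Schwartz function $f$ on $\R^d$ with values in a Banach space $E$ defines an
operator $I_f:L^2(\R^d)\to E$ by $I_fg=\int fg$. Kalton, van Neerven, Veraar and
Weis \cite[Theorem 1.1]{KNVW} proved that, under the identification of $f$ with
$I_f$, the embeddings
\begin{equation}\label{eq:KNVW}
B_{p,p}^{(\frac1p-\frac12)d}(\R^d;E)\embed\g(L^2(\R^d),E),\qquad
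\g(L^2(\R^d),E)\embed B_{q,q}^{(\frac1q-\frac12)d}(\R^d;E)
\end{equation}
characterize type $p$ and cotype $q$, respectively. For Bessel potential spaces
they deduced embeddings with an arbitrarily small loss of smoothness. In this
paper we determine exactly when this loss can be removed.

Let $(h_n)_{n\ge1}$ be the Haar system on $[0,1)$, including the constant
function, and put $h_{n,p}=h_n/\|h_n\|_p$. Let $(r_n)_{n\ge1}$ be a Rademacher
sequence. We say that $E$ has \emph{tree type $p$} if there is a constant $C$
such that, for all finite sequences $(x_n)$ in $E$,
\begin{equation}\label{eq:tt}
\Big(\E\Big\|\sum_n r_nx_n\Big\|^2\Big)^{\frac12}
\le C\Big\|\sum_n h_{n,p}\,x_n\Big\|_{L^p(0,1;E)},
\end{equation}
and that $E$ has \emph{tree cotype $q$} if instead
\begin{equation}\label{eq:tc}
\Big\|\sum_n h_{n,q}\,x_n\Big\|_{L^q(0,1;E)}
\le C\Big(\E\Big\|\sum_n r_nx_n\Big\|^2\Big)^{\frac12}.
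\end{equation}

\begin{theorem}\label{thm:main}
Let $E$ be a Banach space and let $1<p<2<q<\infty$.
\begin{enumerate}
\item $E$ has tree type $p$ if and only if, for one (equivalently, for every)
$d\ge1$,
\[H^{(\frac1p-\frac12)d,p}(\R^d;E)\embed\g(L^2(\R^d),E).\]
\item $E$ has tree cotype $q$ if and only if, for one (equivalently, for every)
$d\ge1$,
\[\g(L^2(\R^d),E)\embed H^{(\frac1q-\frac12)d,q}(\R^d;E).\]
\end{enumerate}
\end{theorem}

On bounded domains the same two conditions govern the embeddings for all
integrability exponents in $[p,\infty]$ and $[1,q]$, respectively (Theorem
\ref{thm:domain}).

For $\dim E=1$ these are the sharp Sobolev embeddings. They are stronger than
\eqref{eq:KNVW}, since $B^s_{p,p}\subsetneq H^{s,p}$ and
$H^{s,q}\subsetneq B^s_{q,q}$. By the Littlewood--Paley inequality these
inclusions persist for UMD spaces of type $p$ and of cotype $q$, respectively.
For $p=2$, inequality \eqref{eq:tt} amounts to the classical embedding
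$L^2(0,1;E)\embed\g(L^2(0,1),E)$ for spaces of type $2$ \cite{HP,RS}; in Haar
form it was noted in \cite{KN}.

Several sufficient conditions for the embeddings of Theorem \ref{thm:main} are
known. Veraar \cite{V} proved the first for $p$-convex Banach lattices with
finite cotype and the second for $q$-concave Banach lattices; see also
\cite[Remark 2.9]{NVW}. It also suffices that $E$ has type $p_0>p$, respectively
cotype $q_0<q$. These results underlie the $(L^p,L^q)$ multiplier theorems of
Rozendaal and Veraar \cite{RV}. In the negative direction, R.~and V.~Shahmurov
\cite[Theorem 1.2]{SS1} recently showed that an inequality for fractional
Gaussian noise fails in certain Lorentz spaces of type $\frac43$. That inequality
is a discrete form of the embedding in (1) with $d=1$ and $p=\frac43$ (compare
Corollary \ref{cor:fbm}). For the related problem of $\g$-valued Fourier
restriction they obtained a positive result for Schatten classes \cite{SS2}. To
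our knowledge, no necessary and sufficient condition was available, nor was the
embedding known to be independent of $d$.

Our second theorem applies the criterion. It extends the embeddings to
noncommutative $L^p$-spaces, and it shows that neither $p$-convexity nor type $p$
could replace tree type $p$, even for lattices.

\begin{theorem}\label{thm:examples}
Let $1<p<2<q<\infty$.
\begin{enumerate}
\item For every semifinite von Neumann algebra $\M$, the space $L^p(\M)$ has
tree type $p$ and $L^q(\M)$ has tree cotype $q$.
\item There is a reflexive Banach lattice with tree type $p$ which is not
$p$-convex, and one with tree cotype $q$ which is not $q$-concave.
\item For $p<u<\infty$ the Lorentz space $L^{p,u}(0,1)$ has type $p$ but not
tree type $p$. For $1<u<q$ the space $L^{q,u}(0,1)$ has cotype $q$ but not tree
cotype $q$.
\end{enumerate}
\end{theorem}

The example in (3) is a dyadic version, for all exponents, of the construction in
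\cite{SS1}.

The main difficulty in Theorem \ref{thm:main} is that the Haar functions do not
belong to $H^{s,2}$ for $s\ge\frac12$, while for general $E$ no singular integral
estimates are available for a change of basis. We pass between smooth and dyadic
averages by two linear averaging procedures instead. One uses translations of the
dyadic grid, an idea going back to Garnett and Jones \cite{GJ}. The other uses
automorphisms of the dyadic tree.

\medskip
We use real scalars. A complex space may be regarded as a real one, which changes
the Gaussian norms below by at most an absolute factor. We write $p'$ for the
conjugate exponent and $(\g_n)$ for a sequence of independent standard Gaussian
variables. Constants implicit in $\lesssim$ and $\eqsim$ do not depend on the
functions and vectors involved.

\subsection{Type and cotype}
For type, cotype, $K$-convexity and the Kahane--Khintchine inequalities we refer
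to \cite{HNVW}, and for convexity and concavity of lattices to \cite{LT}.
Restricting \eqref{eq:tt} and \eqref{eq:tc} to Haar functions with disjoint
supports gives precisely the inequalities defining type $p$ and cotype $q$. Hence
each of the two conditions, whether stated with $(r_n)$ or with $(\g_n)$, forces
finite cotype. In spaces with finite cotype, Rademacher and Gaussian sums have
equivalent norms, so we may use either. Tree type should not be confused with
Haar type \cite{W}, which is equivalent to martingale type.

\subsection{Bessel potential spaces}
Put $J^s=(1-\Delta)^{-s/2}$. For $s\in\R$ and $1\le u\le\infty$, the space
$H^{s,u}(\R^d;E)$ consists of the distributions $J^sf$ with $f\in L^u(\R^d;E)$,
and $J^sf$ has norm $\|f\|_u$. For $s>0$, the operator $J^s$ is convolution with
an even integrable function $G_s$. This function is smooth away from the origin,
and it decays exponentially at infinity together with its derivatives. For
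$1<p<2$ and $s=(\frac1p-\frac12)d$, the scalar Sobolev theorem states that
$J^s:L^p(\R^d)\to L^2(\R^d)$ is bounded. See \cite[Chapter V]{St}.

\subsection{$\g$-Radonifying operators}
Let $H$ be a Hilbert space. For $R=\sum_ne_n\otimes x_n\in H\otimes E$ with
$(e_n)$ orthonormal, put
\[\g(R)=\Big(\E\Big\|\sum_n\g_nx_n\Big\|^2\Big)^{\frac12}.\]
The completion $\g(H,E)$ is a space of operators from $H$ to $E$, and
$\|Rh\|\le\g(R)\|h\|$; see \cite[Chapter 9]{HNVW}. In particular
$\g(L^2(\R^d),E)$ is a space of $E$-valued tempered distributions, and all
embeddings are inclusions in this sense. The space $\Sch(\R^d)\otimes E$ is dense
in all the spaces in Theorem \ref{thm:main}, so the embeddings are equivalent to
the corresponding norm inequalities on this subspace.

To treat type and cotype together we use the following notion. An \emph{ideal
norm} on a Banach space $F$ assigns to every Hilbert space $H$ a norm $\a$ on
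$H\otimes F$ such that $\a(h\otimes y)=\|h\|\|y\|$ and
\[\a((U\otimes I)R)\le\|U\|\,\a(R)\]
for all bounded operators $U$ between Hilbert spaces. One example is $\g$ on
$F=E$. By taking adjoints we see that another is the dual norm on $F=E^*$,
\[\g^*(W)=\sup\{|\lb R,W\rb|:\ R\in H\otimes E,\ \g(R)\le1\},\]
where $\lb h\otimes x,k\otimes x^*\rb=[h,k]_H\lb x,x^*\rb$. We abbreviate
$(T\otimes I)f$ to $Tf$.

\begin{lemma}\label{lem:ideal}
Let $\a$ be an ideal norm on $F$, let $V$ be a vector space, and let
$f\in V\otimes F$. Let $S,T,T_y$ be linear maps from $V$ into Hilbert spaces.
\begin{enumerate}
\item If $\|Sg\|\le C\|Tg\|$ for all $g\in V$, then $\a(Sf)\le C\a(Tf)$.
\item If $Sg=\int T_yg\,d\mu(y)$ as a Bochner integral for all $g\in V$, where
$\mu$ is a probability measure, then $\a(Sf)\le\int\a(T_yf)\,d\mu(y)$.
\end{enumerate}
\end{lemma}

\begin{proof}
In (1), the map $Tg\mapsto Sg$ extends to an operator of norm at most $C$. For
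(2), write $f=\sum_{j=1}^ng_j\otimes z_j$ and apply Jensen's inequality to the
continuous seminorm $(e_j)\mapsto\a(\sum_je_j\otimes z_j)$ on $H^n$.
\end{proof}

\section{Embedding results for $\R^d$}\label{sec:Rd}

We fix $p\in(1,2)$ and an ideal norm $\a$ on a Banach space $F$, and we write
\[\sigma=\tfrac1p-\tfrac12,\qquad s=\sigma d.\]
Let $\D^d_k$ be the set of dyadic cubes of side $2^{-k}$ in $[0,1)^d$, and let
$\D^d=\bigcup_{k\ge0}\D_k^d$. By $\E_k$ we denote averaging over dyadic cubes of
side $2^{-k}$. A \emph{dyadic step function} is a function with $f=\E_kf$ for
some $k$. For scalar functions $g$ on $[0,1)$ and on $[0,1)^d$, respectively,
define
\[
\mathcal Hg=\Big(\int_0^1gh_{n,p'}\Big)_{n\ge1},\qquad
A_dg=\Big(|Q|^{-1/p'}\int_Qg\Big)_{Q\in\D^d}.
\]
Since $1-2/p'=2\sigma$, we have
\begin{equation}\label{eq:A}
\|A_dg\|_{\ell^2}^2=\sum_{k\ge0}2^{-2ks}\|\E_kg\|_2^2 .
\end{equation}
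We shall compare the following conditions, in which $u\in\{p,\infty\}$.
\begin{itemize}
\item[$(\mathrm H)$] $\a(\mathcal Hf)\lesssim\|f\|_p$ for all dyadic step
functions $f:[0,1)\to F$.
\item[$(\mathrm A_{d,u})$] $\a(A_df)\lesssim\|f\|_u$ for all dyadic step
functions $f:[0,1)^d\to F$.
\item[$(\mathrm J_d)$] $\a(J^sf)\lesssim\|f\|_p$ for all
$f\in L^p(\R^d)\otimes F$.
\item[$(\mathrm L_d)$] For some cube $Q_0\subseteq\R^d$ with sides parallel to
the axes, $\a(J^sf)\lesssim\|f\|_\infty$ for all $f\in L^\infty(Q_0)\otimes F$,
extended by zero.
\end{itemize}
Four lemmas will show that they are all equivalent.

\begin{lemma}\label{lem:haar}
For dyadic step functions on $[0,1)$ we have $\a(\mathcal Hf)\eqsim\a(A_1f)$,
with constants depending only on $p$. Moreover,
$(\mathrm A_{d,u})\Leftrightarrow(\mathrm A_{1,u})$ for all $d$.
\end{lemma}

\begin{proof}
Let $g$ be a scalar dyadic step function on $[0,1)$. Put $\Delta_0=\E_0$ and
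$\Delta_j=\E_j-\E_{j-1}$. If $h_n$ has support $I$, then
$h_{n,p'}=|I|^\sigma h_{n,2}$. Therefore
\[\|\mathcal Hg\|^2\eqsim\sum_{j\ge0}2^{-2j\sigma}\|\Delta_jg\|_2^2.\]
Interlacing binary digits identifies $\D_k^d$ with $\D^1_{kd}$, preserving
measures and inclusions. It thus identifies the dyadic step functions on
$[0,1)^d$ with those on $[0,1)$, isometrically in every $L^u$. With this
identification, \eqref{eq:A} gives
\[
\|A_dg\|^2=\sum_{k\ge0}2^{-2kd\sigma}\sum_{j\le kd}\|\Delta_jg\|_2^2
\eqsim\sum_{j\ge0}2^{-2j\sigma}\|\Delta_jg\|_2^2 .
\]
Both assertions now follow from Lemma \ref{lem:ideal}(1).
\end{proof}

The next lemma starts from the classical construction of principal intervals. We
then rescale the resulting pieces and reassemble them into a single bounded
function.

\begin{lemma}\label{lem:extrap}
$(\mathrm A_{1,\infty})\Rightarrow(\mathrm A_{1,p})$.
\end{lemma}

\begin{proof}
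Let $f$ be a dyadic step function with $\|f\|_p=1$, and put
$\lambda_I=|I|^{-1}\int_I\|f\|$. Declare $[0,1)$ to be principal. If $P$ is
principal, its \emph{successors} are the maximal dyadic intervals
$P'\subsetneq P$ with $\lambda_{P'}>2\lambda_P$, and these are declared
principal as well. There are finitely many principal intervals, and $\lambda_P>0$
for each of them.

Let $S_P$ be $P$ with its successors removed. The sets $S_P$ are disjoint and
$|S_P|\ge\frac12|P|$. Hence Doob's maximal inequality gives
\begin{equation}\label{eq:carleson}
\sum_P|P|\lambda_P^p\le c:=2(p')^p .
\end{equation}
Define $f_P$ on $P$ to be $f$ on $S_P$, and to be the mean of $f$ over $P'$ on
each successor $P'$. By the maximality of the successors,
$\|f_P\|_\infty\le4\lambda_P$. For $I\in\D^1$ let $P(I)$ be the smallest
principal interval containing $I$. Every successor of $P(I)$ is either contained
in $I$ or disjoint from it, so $\int_If=\int_If_{P(I)}$.

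Let $\ell_P$ be the integer power of $2$ with
$\ell_P\le|P|\lambda_P^p/c<2\ell_P$. By \eqref{eq:carleson},
$\sum_P\ell_P\le1$. Placing intervals side by side in order of decreasing length,
we find disjoint intervals $\widetilde P\in\D^1$ with $|\widetilde P|=\ell_P$.
Let $\theta_P:P\to\widetilde P$ be the increasing affine bijection. Define
\[\widetilde f=(|P|/\ell_P)^{1/p}\,f_P\circ\theta_P^{-1}\quad\text{on }\widetilde P,\]
and $\widetilde f=0$ elsewhere. This is a dyadic step function with
$\|\widetilde f\|_\infty\le4(2c)^{1/p}$.

The map $I\mapsto\widetilde I:=\theta_{P(I)}(I)$ is an injection of $\D^1$ into
itself, and a change of variables gives
\[|\widetilde I|^{-1/p'}\int_{\widetilde I}\widetilde f=|I|^{-1/p'}\int_If .\]
Thus $A_1f=UA_1\widetilde f$, where $(Ua)_I=a_{\widetilde I}$ defines a
contraction on $\ell^2(\D^1)$. It follows that
$\a(A_1f)\le\a(A_1\widetilde f)\lesssim1$.
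\end{proof}

\begin{lemma}\label{lem:AtoJ}
$(\mathrm A_{d,p})\Rightarrow(\mathrm J_d)$.
\end{lemma}

\begin{proof}
Define a bounded operator $T:L^2(\R^d)\to\ell^2(L^2(\R^d))$ by
$Tg=(2^{-ks}\E_kg)_{k\ge0}$. As in \eqref{eq:A}, $\|Tg\|^2$ is the sum of
$|Q|^{-2/p'}|\int_Qg|^2$ over all dyadic cubes in $\R^d$ of side at most $1$.
Suppose that $g$ is supported in $[-2^L,2^L)^d$ with $L\ge0$, and put
\[\widetilde g(x)=2^{(L+1)d/p}g\big(2^{L+1}x-(2^L,\dots,2^L)\big).\]
Then $\|\widetilde g\|_p=\|g\|_p$ and $\|Tg\|\le\|A_d\widetilde g\|$. So Lemma
\ref{lem:ideal}(1) and $(\mathrm A_{d,p})$ give
\begin{equation}\label{eq:T}
\a(Tf)\lesssim\|f\|_p
\end{equation}
for compactly supported dyadic step functions, with a constant independent of
$L$. Approximating $f$ by $\E_nf$, we obtain \eqref{eq:T} for all compactly
supported $f\in L^\infty(\R^d)\otimes F$.

Let $\tau_y$ denote translation by $y$, and put
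$T_yg=(2^{-ks}\tau_y\E_k\tau_{-y}g)_{k\ge0}$. Since $\|T_yg\|=\|T\tau_{-y}g\|$,
the estimate \eqref{eq:T} holds for $T_y$, uniformly in $y$. If $y$ is uniformly
distributed in $[0,1)^d$, then two points $x,x'$ lie in the same cube of side
$2^{-k}$ of the grid shifted by $y$ with probability
$\prod_i(1-2^k|x_i-x_i'|)_+$. Consequently
\[
Sg:=\int_{[0,1)^d}T_yg\,dy=(2^{-ks}\Lambda_k*g)_{k\ge0},\qquad
\Lambda_k(x)=2^{kd}\prod_{i=1}^d(1-2^k|x_i|)_+ .
\]
By Lemma \ref{lem:ideal}(2), $\a(Sf)\lesssim\|f\|_p$.

Convolution with $\Lambda_k$ has the symbol $m(2^{-k}\xi)$, where
$m(\xi)=\prod_i\big(\frac{\sin(\xi_i/2)}{\xi_i/2}\big)^2$. This function is
bounded below on $|\xi|\le1$. Considering only the least $k\ge0$ with
$2^k\ge|\xi|$, we see that
\[(1+|\xi|^2)^{-s}\lesssim\sum_{k\ge0}2^{-2ks}m(2^{-k}\xi)^2 .\]
Hence $\|J^sg\|_2\lesssim\|Sg\|$, and Lemma \ref{lem:ideal}(1) gives
$\a(J^sf)\lesssim\|f\|_p$. This extends to $L^p(\R^d)\otimes F$ by density and
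the scalar Sobolev theorem.
\end{proof}

\begin{lemma}\label{lem:LtoA}
$(\mathrm L_d)\Rightarrow(\mathrm A_{d,\infty})$.
\end{lemma}

\begin{proof}
A fixed translation and dilation changes $\|J^sg\|_2$ by at most a constant
factor. By Lemma \ref{lem:ideal}(1) we may therefore assume that $Q_0=[0,1)^d$.
Choose $\phi\in C_c^\infty((0,1)^d)$ with $\int\phi=1$. For
$Q=x_Q+2^{-k}[0,1)^d\in\D^d_k$ put $\phi_Q(x)=\phi(2^k(x-x_Q))$, and define
\[\Phi g=\Big(|Q|^{-1/p'}\int g\phi_Q\Big)_{Q\in\D^d}.\]

We first show that $\|\Phi g\|\lesssim\|J^sg\|_2$ for $g\in L^2(\R^d)$. Let
$\eta=(1-\Delta)^d\phi$ and $g_k=(1-4^{-k}\Delta)^{-d}g$. For $Q\in\D_k^d$ we
have $\int g\phi_Q=\int g_k\eta_Q$, where $\eta_Q$ is defined in the same way as
$\phi_Q$ and is supported in $Q$. By the Cauchy--Schwarz inequality and
Plancherel's theorem,
\[
\|\Phi g\|^2\le\|\eta\|_2^2\sum_{k\ge0}2^{-2ks}\|g_k\|_2^2
\lesssim\int_{\R^d}|\widehat g(\xi)|^2
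\sum_{k\ge0}\frac{2^{-2ks}}{(1+4^{-k}|\xi|^2)^{2d}}\,d\xi .
\]
Split the last sum at $2^k=|\xi|$. Since $0<s<2d$, both parts are dominated by
geometric series, and the sum is $\lesssim(1+|\xi|^2)^{-s}$. This proves the
estimate. By $(\mathrm L_d)$ and Lemma \ref{lem:ideal}(1) we get
\begin{equation}\label{eq:Phi}
\a(\Phi f)\lesssim\|f\|_\infty,\qquad f\in L^\infty(Q_0)\otimes F.
\end{equation}

Fix $n\ge1$. Let $\Gamma$ be the group of the $2^{nd}$ maps of $Q_0$ which flip
some of the first $n$ binary digits of each coordinate. Every $\pi\in\Gamma$
preserves Lebesgue measure and permutes each $\D_k^d$, and $\Gamma$ acts simply
transitively on $\D_n^d$. We claim that, if $g=\E_ng$, then
\begin{equation}\label{eq:avg}
\frac1{|\Gamma|}\sum_{\pi\in\Gamma}\int(g\circ\pi^{-1})\,\phi_{\pi Q}=\int_Qg,
\qquad Q\in\D^d .
\end{equation}
It suffices to take $g=\one_R$ with $R\in\D_n^d$, so that the integral on the
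left is $\int_{\pi R}\phi_{\pi Q}$. If $R\cap Q=\varnothing$, both sides vanish.
If $Q\subseteq R$, each of these integrals equals $|Q|$. If
$R\subseteq Q\in\D^d_k$, then $\pi R$ runs through $\D_n^d$ and $\pi Q$ is its
ancestor in $\D_k^d$. In this case the left-hand side equals
\[2^{-nd}\sum_{Q'\in\D_k^d}\int\phi_{Q'}=2^{-nd}=|R|.\]
This proves \eqref{eq:avg}.

Define unitary operators on $\ell^2(\D^d)$ by $(U_\pi a)_Q=a_{\pi Q}$. For
$f=\E_nf$, the identity \eqref{eq:avg} reads
\[A_df=\frac1{|\Gamma|}\sum_{\pi\in\Gamma}U_\pi\Phi(f\circ\pi^{-1}).\]
Now \eqref{eq:Phi} gives $\a(A_df)\lesssim\|f\|_\infty$, with a constant
independent of $n$.
\end{proof}

The implication $(\mathrm J_d)\Rightarrow(\mathrm L_d)$ is trivial, so the four
lemmas prove the following result.

\begin{proposition}\label{prop:equiv}
For every $d\ge1$ the conditions $(\mathrm H)$, $(\mathrm A_{d,p})$,
$(\mathrm A_{d,\infty})$, $(\mathrm J_d)$ and $(\mathrm L_d)$ are equivalent.
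\end{proposition}

\begin{proof}[Proof of Theorem \ref{thm:main}]
(1) Take $F=E$ and $\a=\g$, and let $(e_n)$ be the unit vector basis of $\ell^2$.
The dyadic step functions are the finite sums $f=\sum_nh_{n,p}x_n$, and by
biorthogonality $\mathcal Hf=\sum_ne_n\otimes x_n$. So $(\mathrm H)$ is the
Gaussian form of \eqref{eq:tt}. Condition $(\mathrm J_d)$ states that
$\g(J^sf)\lesssim\|J^sf\|_{H^{s,p}(\R^d;E)}$, which is the embedding. Proposition
\ref{prop:equiv} gives the result.

(2) Take $p=q'$, $F=E^*$ and $\a=\g^*$, so that $-s=(\frac1q-\frac12)d$. For
finite sequences $(x_n)$ in $E$ and $E^*$-valued dyadic step functions $f$,
\[
\Big\lb\sum_ne_n\otimes x_n,\mathcal Hf\Big\rb
=\int_0^1\Big\lb\sum_nh_{n,q}x_n,f\Big\rb .
\]
These step functions are norming for $L^q(0,1;E)$. Hence $(\mathrm H)$ is
equivalent to the Gaussian form of \eqref{eq:tc}. Similarly,
$\lb g,J^sf\rb=\int\lb J^sg,f\rb$ for $g\in L^2(\R^d)\otimes E$ and
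$f\in L^p(\R^d)\otimes E^*$. Hence $(\mathrm J_d)$ is equivalent to
$\|J^sg\|_q\lesssim\g(g)$, which is the embedding into $H^{-s,q}(\R^d;E)$. Again
Proposition \ref{prop:equiv} applies.
\end{proof}

\begin{remark}
The known sufficiency of type $p_0>p$ is visible in $(\mathrm A_{1,\infty})$. If
$\|f\|_\infty\le1$, then
$\g(A_1f)^{p_0}\lesssim\sum_{I\in\D^1}|I|^{p_0/p}<\infty$. The same estimate for
$\g^*$, with $p=q'$ and $p_0=q_0'$, covers cotype $q_0<q$.
\end{remark}

The proposition also identifies the spaces that satisfy the fractional noise
inequality of \cite{SS1}. By self-similarity, that inequality is the case
$p=\frac43$ of the one below.

\begin{corollary}\label{cor:fbm}
Let $1<p<2$ and let $B$ be a fractional Brownian motion with Hurst parameter
$1/p$. Then $E$ has tree type $p$ if and only if, for all step functions
$f:[0,1)\to E$,
\[\Big(\E\Big\|\int_0^1f\,dB\Big\|^2\Big)^{\frac12}\lesssim\|f\|_{L^p(0,1;E)}.\]
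\end{corollary}

\begin{proof}
For scalar step functions put $Wg=\int_0^1g\,dB\in L^2(\Omega)$. The left-hand
side above is $\g(Wf)$, and the spectral representation of $B$ gives
$\|Wg\|^2=c_p\int|\widehat g(\xi)|^2|\xi|^{-2\sigma}d\xi$. Choose
$\eta\in C_c^\infty(\R)$ with $\eta=1$ on $[0,1]$. Testing $g$ against
$\eta(x)e^{-ix\xi}$ shows that $|\widehat g(\xi)|\lesssim\|J^\sigma g\|_2$ for
$|\xi|\le1$. Since $2\sigma<1$, it follows that $\|Wg\|\eqsim\|J^\sigma g\|_2$,
and so $\g(Wf)\eqsim\g(J^\sigma f)$. Thus $(\mathrm J_1)$ implies the inequality.
Conversely, the inequality implies $(\mathrm L_1)$, on approximating $f$ by
$\E_nf$.
\end{proof}

\section{Embedding results for bounded domains}

Let $D\subseteq\R^d$ be nonempty, bounded and open. We define $H^{s,u}(D;E)$ as
the space of restrictions to $D$ of elements of $H^{s,u}(\R^d;E)$, with the
quotient norm. The next theorem shows that, at the critical smoothness, better
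integrability does not enlarge the class of admissible spaces.

\begin{theorem}\label{thm:domain}
Let $1<p<2<q<\infty$.
\begin{enumerate}
\item $E$ has tree type $p$ if and only if, for one (equivalently, for every)
$u\in[p,\infty]$,
\[H^{(\frac1p-\frac12)d,u}(D;E)\embed\g(L^2(D),E).\]
\item $E$ has tree cotype $q$ if and only if, for one (equivalently, for every)
$u\in[1,q]$,
\[\g(L^2(D),E)\embed H^{(\frac1q-\frac12)d,u}(D;E).\]
\end{enumerate}
\end{theorem}

\begin{proof}
In (2) we put $p=q'$, and in both parts $s=(\frac1p-\frac12)d$.

We begin with the ``only if'' parts. Let $B$ be a ball containing all points
within distance $1$ of $D$. The function $\rho(x)=\|G_s(x-\cdot)\|_{L^2(D)}$ is
bounded and integrable on $B^c=\R^d\setminus B$.

For (1), let $f\in L^u(\R^d;E)$. By Theorem \ref{thm:main}, $J^s(\one_Bf)$ is
$\g$-radonifying, with norm $\lesssim\|\one_Bf\|_p\lesssim\|f\|_u$. Furthermore,
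\[J^s(\one_{B^c}f)|_D=\int_{B^c}G_s(x-\cdot)|_D\otimes f(x)\,dx\]
is a Bochner integral in $\g(L^2(D),E)$, of norm at most
$\|\rho\|_{L^{u'}(B^c)}\|f\|_u$.

For (2), extend $g\in L^2(D)\otimes E$ by zero. Theorem \ref{thm:main} gives
$\|J^sg\|_{L^u(B;E)}\lesssim\|J^sg\|_q\lesssim\g(g)$, and
$\|J^sg(x)\|\le\rho(x)\g(g)$ for $x\in B^c$. Hence $\|J^sg\|_u\lesssim\g(g)$, and
the embedding follows by density.

For the ``if'' parts we verify $(\mathrm L_d)$. Fix a closed cube
$Q_0\subseteq D$ and a function $\zeta\in C_c^\infty(D)$ with $0\le\zeta\le1$ and
$\zeta=1$ near $Q_0$. The functions $k_x=(1-\zeta)G_s(x-\cdot)$, $x\in Q_0$, form
a bounded subset of $\Sch(\R^d)$ and depend continuously on $x$. For bounded $f$
supported in $Q_0$ we have
\begin{equation}\label{eq:split}
J^sf=\zeta J^sf+\int_{Q_0}k_x\otimes f(x)\,dx .
\end{equation}

(1) Let $f\in L^\infty(Q_0)\otimes E$. By the assumed embedding, the first term
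in \eqref{eq:split} has $\g$-norm $\lesssim\|f\|_u$. The second has $\g$-norm
$\lesssim\|f\|_1$. So $(\mathrm L_d)$ holds for $\a=\g$.

(2) Let $g\in L^2(\R^d)\otimes E$. By assumption there is a
$w\in H^{-s,u}(\R^d;E)$ with $w=g$ on $D$ and $\|J^sw\|_u\lesssim\g(g)$. Apply
the distribution $g-w$ to \eqref{eq:split}, with $f$ a scalar test function
supported in $Q_0$. It annihilates $\zeta J^sf\in C_c^\infty(D)$, and therefore
\[J^sg(x)=J^sw(x)+(g-w)(k_x)\qquad\text{for almost all }x\in Q_0 .\]
Here $\|g(k_x)\|\le\|k_x\|_2\,\g(g)$ and
$\|w(k_x)\|\le\|J^{-s}k_x\|_{u'}\|J^sw\|_u$. It follows that
$\|J^sg\|_{L^1(Q_0;E)}\lesssim\g(g)$. Hence
$|\lb g,J^sf\rb|\lesssim\g(g)\|f\|_\infty$ for $f\in L^\infty(Q_0)\otimes E^*$,
which is $(\mathrm L_d)$ for $\a=\g^*$.

In both cases Proposition \ref{prop:equiv} yields $(\mathrm H)$, as required.
\end{proof}

\section{Embedding results for special classes of spaces}

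This section contains the proof of Theorem \ref{thm:examples}. For $I\in\D^1$ we
write $h_{I,p}$ for the nonconstant $L^p$-normalized Haar function with support
$I$.

\begin{lemma}\label{lem:dual}
If $E$ has tree type $p$, then $E^*$ has tree cotype $p'$. The converse holds if
$E$ is $K$-convex.
\end{lemma}

\begin{proof}
For finite sequences in $E$ and $E^*$,
\[
\int_0^1\Big\lb\sum_nh_{n,p}x_n,\sum_nh_{n,p'}x_n^*\Big\rb
=\sum_n\lb x_n,x_n^*\rb=\E\Big\lb\sum_nr_nx_n,\sum_nr_nx_n^*\Big\rb .
\]
The first assertion follows because $E$-valued dyadic step functions are norming
for $L^{p'}(0,1;E^*)$. The second follows because, for $K$-convex $E$, Rademacher
sums in $E^*$ norm those in $E$ up to a constant.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:examples}(1)]
Let $\tau$ be the trace of $\M$. We use two standard facts \cite{PX}. First,
$L^a(\M)$ is a UMD space for $1<a<\infty$, and in particular $K$-convex. Second,
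the Khintchine inequality of Lust-Piquard and Pisier states that, for
$2\le q<\infty$,
\[
\Big(\E\Big\|\sum_nr_nx_n\Big\|_q^q\Big)^{\frac1q}\eqsim
\Big\|\sum_nx_n^*x_n\Big\|_{q/2}^{\frac12}
+\Big\|\sum_nx_nx_n^*\Big\|_{q/2}^{\frac12}.
\]
By Lemma \ref{lem:dual} it suffices to prove \eqref{eq:tc} for $E=L^q(\M)$. The
term with the constant Haar function is trivially bounded. In the remaining sum,
the UMD property allows us to insert random signs. We then apply the Khintchine
inequality at each point of $[0,1)$, and also to the right-hand side of
\eqref{eq:tc}. With $u=q/2$, this reduces the proof to the estimate
\begin{equation}\label{eq:nc}
\Big\|\sum_I|I|^{-1/u}\one_I\,a_I\Big\|_{L^u(0,1;L^u(\M))}
\le\Big\|\sum_Ia_I\Big\|_u
\end{equation}
for finite families of positive elements $a_I\in L^u(\M)$.

Let $v=u'$. The norm on the left of \eqref{eq:nc} can be computed by testing
against positive step functions $g$ with values in $\M\cap L^1(\M)$ and
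$\int_0^1\tau(g^v)\le1$. For such $g$ put $b=(\int_0^1g^v)^{1/v}$, so that
$\|b\|_v\le1$. The function $t\mapsto t^{1/v}$ is operator concave and operator
monotone. Therefore, for every $I$,
\[
|I|^{-1/u}\int_Ig=|I|^{1/v}\,\frac1{|I|}\int_I(g^v)^{1/v}
\le\Big(\int_Ig^v\Big)^{1/v}\le b .
\]
Hence
$\sum_I\tau\big(a_I|I|^{-1/u}\int_Ig\big)\le\tau\big(b\sum_Ia_I\big)
\le\|\sum_Ia_I\|_u$, which proves \eqref{eq:nc}.
\end{proof}

The lattice in part (2) is built from a concentration inequality. For $m\ge1$ let
$v$ be a random variable with $\P(v=2^{k/p})=2^{-k-1}$ for $k=1,\dots,m$, and
$v=0$ otherwise. Then $\E v^p=m/2$, while $\P(v>\lambda)\le\lambda^{-p}$ for all
$\lambda>0$. Integrating this tail bound gives, for $a\ge0$,
\begin{equation}\label{eq:tails}
\E v\le p',\qquad\E\big(av\one_{\{av>1\}}\big)\le p'a^p,\qquad
\E\big(a^2v^2\one_{\{av\le1\}}\big)\le\tfrac2{2-p}a^p .
\end{equation}
Let $V$ be the finite set of values of $v$. Equip $S=V^n$ with the product
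probability measure, and let $v_1,\dots,v_n$ be the coordinate functions. For a
function $\Psi$ on $S$ with values in a Hilbert space, let $L_i(\Psi)$ be its
Lipschitz constant in the $i$-th variable, and put
$L(\Psi)=(\sum_iL_i(\Psi)^p)^{1/p}$.

\begin{lemma}\label{lem:conc}
We have $\E\|\Psi-\E\Psi\|\le C_pL(\Psi)$, where $C_p$ depends only on $p$.
\end{lemma}

\begin{proof}
Assume that $L(\Psi)=1$. Put $a_i=L_i(\Psi)$, $w_i=v_i\one_{\{a_iv_i\le1\}}$ and
$\Psi_0=\Psi(w_1,\dots,w_n)$. By \eqref{eq:tails},
\[\E\|\Psi-\Psi_0\|\le\sum_ia_i\,\E(v_i-w_i)\le p'.\]
Let $w_i'$ be an independent copy of $w_i$. The Efron--Stein inequality
\cite[Theorem 3.1]{BLM}, applied to each coordinate of $\Psi_0$, gives
\[
\E\|\Psi_0-\E\Psi_0\|^2\le\frac12\sum_ia_i^2\,\E|w_i-w_i'|^2
\le\sum_ia_i^2\,\E w_i^2\le\frac2{2-p}.
\]
The lemma follows from the triangle inequality.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:examples}(2)]
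All constants in this proof depend only on $p$. Define two lattice norms on
$\R^S$ by
\begin{align*}
\|x\|_X&=\inf\{\E\Psi+L(\Psi):\ \Psi:S\to\R,\ \Psi\ge|x|\},\\
\|y\|_Y&=\inf\{\|x\|_X^{1/2}\|z\|_{L^p(S)}^{1/2}:\ x,z\ge0,\ |y|\le(xz)^{1/2}\}.
\end{align*}
Thus $Y$ is the Calder\'on product of $X$ and $L^p(S)$. We have
$\|x\|_X\ge\E|x|$, and hence $\|y\|_Y\ge\E|y|$ by the Cauchy--Schwarz inequality.
For a dyadic step function $f:[0,1)\to\R^S$ define $Nf\in\R^S$ by
$Nf(\omega)=\|A_1f(\cdot,\omega)\|_{\ell^2}$. By Proposition \ref{prop:equiv} for
$F=\R$ and the scalar Sobolev theorem, there is a constant $K$ such that
$\|A_1g\|\le K\|g\|_p$ for all scalar dyadic step functions $g$.

\emph{Step 1: $\|Nf\|_X\lesssim\|f\|_{L^p(0,1;X)}$.} Choose a dyadic step
function $t\mapsto\Psi_t$ with $\Psi_t\ge|f(t)|$ and
$\E\Psi_t+L(\Psi_t)\le2\|f(t)\|_X$. Define $\Theta:S\to\ell^2$ by
$\Theta(\omega)=A_1(t\mapsto\Psi_t(\omega))$. Since $A_1$ is a positive operator,
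$Nf\le\|\Theta(\cdot)\|$. Since it is linear,
\[
\|\E\Theta\|\le K\Big(\int_0^1(\E\Psi_t)^p\,dt\Big)^{\frac1p},\qquad
L_i(\Theta)\le K\Big(\int_0^1L_i(\Psi_t)^p\,dt\Big)^{\frac1p}.
\]
So both $\|\E\Theta\|$ and $L(\Theta)$ are at most $2K\|f\|_{L^p(0,1;X)}$. Use
$\|\Theta(\cdot)\|$ as a majorant in the definition of the norm of $X$. Lemma
\ref{lem:conc} then gives
\[
\|Nf\|_X\le\E\|\Theta\|+L(\Theta)\le\|\E\Theta\|+(C_p+1)L(\Theta)
\lesssim\|f\|_{L^p(0,1;X)}.
\]

\emph{Step 2: $\|Nf\|_Y\lesssim\|f\|_{L^p(0,1;Y)}$.} Choose nonnegative dyadic
step functions $x,z$ such that $|f|\le(xz)^{1/2}$ and such that $\|x(t)\|_X$ and
$\|z(t)\|_{L^p(S)}$ are both at most $2\|f(t)\|_Y$. Two applications of the
Cauchy--Schwarz inequality give $Nf\le(Nx\cdot Nz)^{1/2}$. We estimate $Nx$ by
Step 1. For $Nz$, Fubini's theorem gives
$\|Nz\|_{L^p(S)}\le K\|z\|_{L^p(0,1;L^p(S))}$.

\emph{Step 3: $Y$ has tree type $p$, uniformly in $m$ and $n$.} We first check
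that $Y$ is $2p$-concave with constant $1$. Suppose that
$(\sum_j|y_j|^{2p})^{1/(2p)}\le(xz)^{1/2}$, and put $z_j=y_j^2/x$, with $0/0=0$.
Then $|y_j|=(xz_j)^{1/2}$ and $\sum_jz_j^p\le z^p$. Hence
\[\sum_j\|y_j\|_Y^{2p}\le\|x\|_X^p\sum_j\|z_j\|_p^p\le\|x\|_X^p\|z\|_p^p,\]
which proves the concavity. It implies that
\[
\Big(\E\Big\|\sum_j\g_jy_j\Big\|_Y^{2p}\Big)^{\frac1{2p}}
\le\|\g_1\|_{2p}\Big\|\Big(\sum_jy_j^2\Big)^{\frac12}\Big\|_Y .
\]
Together with Lemma \ref{lem:haar} and Step 2, this gives
\[\g(\mathcal Hf)\lesssim\g(A_1f)\lesssim\|Nf\|_Y\lesssim\|f\|_{L^p(0,1;Y)}.\]

\emph{Step 4: failure of $p$-convexity.} Taking $\Psi=v_i$ shows that
$\|v_i\|_X\le p'+1$. Hence $\|v_i\|_Y\le(p'+1)^{1/2}(m/2)^{1/(2p)}$. On the other
hand, by the law of large numbers,
\[
\Big\|\Big(\frac1n\sum_{i=1}^nv_i^p\Big)^{\frac1p}\Big\|_Y
\ge\E\Big(\frac1n\sum_{i=1}^nv_i^p\Big)^{\frac1p}\longrightarrow(m/2)^{1/p}
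\qquad(n\to\infty).
\]
For each $m$ we can therefore choose $n$ so that the $p$-convexity constant of
the resulting space $Y_m$ is $\gtrsim m^{1/(2p)}$.

Let $E$ be the $\ell^p$-sum of the finite-dimensional lattices $Y_m$. It is
reflexive and not $p$-convex. It has tree type $p$, by Step 3, Fubini's theorem
and the Kahane--Khintchine inequality. Finally, for $p=q'$ the dual $E^*$ has
tree cotype $q$ by Lemma \ref{lem:dual}, and it is not $q$-concave by
\cite[Proposition 1.d.4]{LT}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:examples}(3)]
The assertions on type and cotype are due to Creekmore \cite{Cr}. Let
$a\in\{p,q\}$ and $E=L^{a,u}(0,1)$, and fix $n\ge1$. Partition $(0,1)$ into sets
$S_I$ of measure $|I|/n$, indexed by $I\in\D_0^1\cup\dots\cup\D_{n-1}^1$, and put
$x_I=\one_{S_I}$. For every choice of signs,
$\|\sum_I\pm x_I\|_E=\|\one\|_E\eqsim1$.

For each $t\in[0,1)$, the function $|\sum_Ih_{I,a}(t)x_I|$ takes the value
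$2^{k/a}$ on a set of measure $2^{-k}/n$, for $k=0,\dots,n-1$, and vanishes
elsewhere. Consequently
\[
\Big\|\sum_Ih_{I,a}x_I\Big\|_{L^a(0,1;E)}
\eqsim\Big(\sum_{k=0}^{n-1}\big(2^{k/a}(2^{-k}/n)^{1/a}\big)^u\Big)^{\frac1u}
=n^{\frac1u-\frac1a}.
\]
As $n\to\infty$, this contradicts \eqref{eq:tt} when $a=p<u$, and it contradicts
\eqref{eq:tc} when $a=q>u$.
\end{proof}

\end{document}
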